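\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newcommand{\cK}{\mathcal K}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title[A generating function proof of the Feng--Lau theorems]
{A Generating Function Proof of the Feng--Lau Theorems on Products of Non-negative Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a matrix-valued function on a subshift of finite type that is either positive and H\"older continuous, or non-negative, irreducible and determined by the first symbol. Feng and Lau proved that it has a unique Gibbs measure for each exponent in the appropriate range, that its pressure function is differentiable, and that the level sets of its Lyapunov exponent obey a dimension formula. We give one short proof covering both cases. The invariant Gibbs measure is obtained in a single step from a power series summed over words of all lengths. No sharp upper bound for partition sums, matching of word lengths, averaging over the shift or entropy theory is needed.
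\end{abstract}

\maketitle

\section{\bf Introduction}

Fix $m\geq2$ and give $\Sigma=\{1,\dots,m\}^{\mathbb N}$ the metric $d(x,y)=m^{-n}$, where $n$ is the first place at which $x$ and $y$ differ. Let $\Sigma_A\subset\Sigma$ be the subshift of finite type defined by a primitive $0$--$1$ matrix $A$, and let $\sigma$ be the shift. We write $\Sigma_{A,n}$ for the admissible words of length $n$, and $[J]$ for the set of points of $\Sigma_A$ beginning with the word $J$.

For a continuous map $M$ from $\Sigma_A$ to the non-negative $d\times d$ matrices, put
$$\Pi_n(x)=M(x)M(\sigma x)\cdots M(\sigma^{n-1}x).$$
The norm $\|B\|=\one^tB\one$ of a non-negative matrix $B$ is the sum of its entries. The \emph{pressure function} of $M$ is
\begin{equation}\label{pressure}
P(q)=\lim_{n\to\infty}\frac1n\log\sum_{J\in\Sigma_{A,n}}\ \sup_{x\in[J]}\|\Pi_n(x)\|^q .
\end{equation}

When $d=1$ this is the pressure of the classical thermodynamic formalism \cite{B}. The matrix case arises for self-similar measures with overlaps, whose multifractal analysis rests on the differentiability of $P$. Our purpose is to give a simpler proof of the main results of Feng and Lau \cite{FL}. For positive matrices these are the following three theorems.

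\begin{thm}\label{T1}
Let $M$ be H\"older continuous with all entries positive. For each $q\in\mathbb R$ there is exactly one $\sigma$-invariant probability measure $\mu_q$ on $\Sigma_A$ such that, for some $C\geq1$,
\begin{equation}\label{gibbs}
C^{-1}e^{-nP(q)}\|\Pi_n(x)\|^q\leq\mu_q([J])\leq Ce^{-nP(q)}\|\Pi_n(x)\|^q
\end{equation}
for all $n\geq1$, $J\in\Sigma_{A,n}$ and $x\in[J]$. This measure is ergodic.
\end{thm}

One calls $\mu_q$ the \emph{Gibbs measure}. For $\alpha\in\mathbb R$ let
$$E(\alpha)=\Big\{x\in\Sigma_A:\ \lim_{n\to\infty}\tfrac1n\log\|\Pi_n(x)\|=\alpha\Big\}.$$

\begin{thm}\label{T2}
For $M$ as in Theorem \ref{T1}, $P$ is differentiable at every $q\in\mathbb R$, and $\mu_q\big(E(P'(q))\big)=1$.
\end{thm}

\begin{thm}\label{T3}
For $M$ as in Theorem \ref{T1}, $q\in\mathbb R$ and $\alpha=P'(q)$, the Hausdorff dimension of $E(\alpha)$ is
$$\dim_HE(\alpha)=\frac{P(q)-\alpha q}{\log m}.$$
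\end{thm}

In \cite{FL} the last two theorems are stated for $q\neq0$. The value $q=0$ needs no separate treatment here.

When zero entries are allowed, Feng and Lau assume the following. We write $M_K=M_{k_1}\cdots M_{k_n}$ for $K=k_1\cdots k_n$.

\smallskip
(H1) $M$ takes a constant value $M_i$ on each cylinder $[i]$, $1\leq i\leq m$.

(H2) There is $r\geq1$ such that, for all symbols $i,j$, the matrix
$$H_{ij}=\sum_{1\leq|K|\leq r,\ iKj\text{ admissible}}M_K$$
has only positive entries.
\smallskip

\noindent Under these conditions all three conclusions hold for $q>0$ (Theorems \ref{T4}--\ref{T6}).

The Gibbs measure is built in \cite{FL} in four steps. One estimates sums over extensions of a word by a prescribed number of symbols, one shows that the sum in \eqref{pressure} is comparable to $e^{nP(q)}$, one takes a limit of normalized weights, and one averages over the shift to gain invariance. The first step is complicated by the variable length of the word $K$ in (H2). Ergodicity is then derived from a correlation estimate at large distances. Later treatments in greater generality construct the measure along the same lines \cite{Fe2,FK,KR,Y}. The shortest we know is that of K\"aenm\"aki and Reeve \cite[Lemmas 3.1, 3.3 and Proposition 3.4]{KR}, which merges the last two steps and keeps the first two. Transfer operators give another construction, under additional hypotheses on the matrices or on $q$ \cite{Pi}. Differentiability is deduced in \cite{FL} from a theorem of Heurteaux \cite{H} and the Shannon--McMillan--Breiman theorem. In \cite{FK} it is deduced from the uniqueness of equilibrium states and the derivative formula of \cite{Fe1}.

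We replace all four steps by one. Let $w(I)$ be the largest norm of the product along the word $I$, and form the series
$$F_z(I)=\sum_{U,V}w(UIV)^q\,z^{|UIV|}$$
over \emph{all} pairs of words $U,V$. Since no length is prescribed, connecting words can be inserted freely, and $F_z(I)$ is at once comparable to $w(I)^qz^{|I|}G(z)^2$, where $G(z)=\sum_Uw(U)^qz^{|U|}$. Up to an error of order $G(z)$, it is also additive under adding a symbol at either end of $I$. As $z$ increases to the radius of convergence, $G(z)\to\infty$ and the error becomes negligible. The limit is therefore a measure, it is invariant, and it has the Gibbs property. Ergodicity then needs only one insertion of a connecting word.

Several ideas are borrowed. Normalizing a divergent series at its critical exponent is Patterson's method \cite{Pa}. Two-sided sums with $|U|$ and $|V|$ fixed occur in \cite[Section 4]{Fe2} and \cite{KR}. The elementary matrix inequalities in Lemmas \ref{L1} and \ref{L4} are those of \cite{FL}, and we reprove them. The ergodicity argument is a form of Knopp's zero--one lemma \cite{Kn}. The proof of Theorem \ref{T2} is a condensed form of Heurteaux's argument \cite[Theorem 2.1]{H}, and that of Theorem \ref{T3} is Billingsley's \cite[\S14]{Bi}; both are given in full. Apart from textbook facts, we quote only the subadditive ergodic theorem.

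Section 2 treats positive matrices. Section 3 verifies that the same proofs apply under (H1) and (H2). Section 4 contains two examples and some remarks.

\section{\bf Positive matrices}

Throughout this section $M$ is positive and H\"older continuous. Words are taken over $\{1,\dots,m\}$ and may be empty or inadmissible. Thus $[\emptyset]=\Sigma_A$, and $[I]$ is empty when $I$ is inadmissible. The length of $I$ is $|I|$, and $x|n=x_1\cdots x_n$. We write $a\preccurlyeq b$, or $b\succcurlyeq a$, if $a\leq Cb$ with a constant depending only on $A$, $M$ and $q$. We write $a\approx b$ if $a\preccurlyeq b\preccurlyeq a$.

Define the \emph{weight} of a non-empty admissible word by
$$w(I)=\sup_{x\in[I]}\|\Pi_{|I|}(x)\|.$$
Put $w(\emptyset)=1$, and $w(I)=0$ for inadmissible $I$. We agree that $0^q=0$ for all $q$. The norm is submultiplicative, so
\begin{equation}\label{sub}
w(IJ)\leq w(I)w(J).
\end{equation}
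Also, if $B,B'$ are non-negative and all entries of $H$ are at least $h>0$, then $H\geq h\one\one^t$ entrywise, so
\begin{equation}\label{sandwich}
\|BHB'\|\geq h\|B\|\,\|B'\|.
\end{equation}

\begin{lemma}\label{L1}
There are $\kappa\geq1$ and a finite set $\cK$ of words such that the following hold for all words $I,J$ and all $q\in\mathbb R$.
\begin{itemize}
\item[(i)] $\kappa^{-1}w(x|n)\leq\|\Pi_n(x)\|\leq w(x|n)$ for $x\in\Sigma_A$ and $n\geq1$.
\item[(ii)] There are words of positive weight of every length, and $w(I)>0$ implies $\kappa^{-|I|}\leq w(I)\leq\kappa^{|I|}$.
\item[(iii)] $w(IJ)^q\leq\kappa^{|q|}w(I)^qw(J)^q$.
\item[(iv)] $\sum_{K\in\cK}w(IKJ)^q\succcurlyeq w(I)^qw(J)^q$.
\end{itemize}
\end{lemma}

\begin{proof}
The entries of $M$ lie in a compact subinterval of $(0,\infty)$, which gives (ii). Their logarithms are H\"older continuous, so there are $c>0$ and $0<\theta<1$ with $M(x)\leq e^{c\theta^k}M(y)$ entrywise whenever $x|k=y|k$. Hence $\Pi_n(x)\leq e^{c/(1-\theta)}\Pi_n(y)$ whenever $x|n=y|n$, which gives (i).

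For $n,\ell\geq1$ apply \eqref{sandwich} with $B=\Pi_n(x)$, $H=M(\sigma^nx)$ and $B'=\Pi_{\ell-1}(\sigma^{n+1}x)$, where $\Pi_0$ is the identity. Since $\|B'\|\geq\|HB'\|/\|H\|$, we get $\|\Pi_{n+\ell}(x)\|\succcurlyeq\|\Pi_n(x)\|\,\|\Pi_\ell(\sigma^nx)\|$. By (i) and \eqref{sub}, after enlarging $\kappa$,
\begin{equation}\label{almost}
\kappa^{-1}w(I)w(J)\leq w(IJ)\leq w(I)w(J)\qquad\text{if $IJ$ is admissible.}
\end{equation}
This proves (iii), whose left side vanishes if $IJ$ is inadmissible. As $A$ is primitive, there is a finite set $\cK$ of admissible words such that, for any admissible $I,J$, some $IKJ$ with $K\in\cK$ is admissible. Two applications of \eqref{almost} give (iv).
\end{proof}

The rest of this section uses only \eqref{sub} and Lemma \ref{L1}. With Section 3 in mind, we do not assume that admissible words have positive weight.

Let $s_n(q)=\sum_{|I|=n}w(I)^q$. By (i), $s_n(q)$ is comparable to the sum in \eqref{pressure}. By (iii), the sequence $\kappa^{|q|}s_n(q)$ is submultiplicative. Fekete's lemma shows that the limit \eqref{pressure} exists and that
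\begin{equation}\label{fekete}
e^{nP(q)}\leq\kappa^{|q|}s_n(q)\qquad(n\geq0).
\end{equation}
The function $P$ is finite by (ii), and convex by H\"older's inequality.

\begin{lemma}\label{L2}
For each $q$ there is a $\sigma$-invariant probability measure $\mu$ on $\Sigma_A$ such that
\begin{equation}\label{G}
\mu([I])\approx w(I)^qe^{-|I|P(q)}\qquad\text{for all words }I.
\end{equation}
\end{lemma}

\begin{proof}
Let $\rho=e^{-P(q)}$ and $\phi_z(I)=w(I)^qz^{|I|}$. For $\rho/2\leq z<\rho$ put
$$G(z)=\sum_U\phi_z(U)=\sum_{n\geq0}s_n(q)z^n,\qquad F_z(I)=\sum_{U,V}\phi_z(UIV).$$
The series $G$ has radius of convergence $\rho$, and $G(z)\to\infty$ as $z\uparrow\rho$ by \eqref{fekete}.

Applying each of (iii) and (iv) twice, we have, uniformly in $z$,
$$\phi_z(UIV)\preccurlyeq\phi_z(U)\phi_z(I)\phi_z(V)\preccurlyeq\sum_{K,L\in\cK}\phi_z(UKILV).$$
Sum over all $U$ and $V$. For fixed $K,L$ the pairs $(UK,LV)$ are distinct, so the right side sums to at most $(\#\cK)^2F_z(I)$. Hence
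\begin{equation}\label{F}
F_z(I)\approx G(z)^2\phi_z(I).
\end{equation}
Next, separate the terms of $F_z(I)$ with $V=\emptyset$, or those with $U=\emptyset$, and use (iii):
\begin{equation}\label{defect}
\begin{aligned}
0\leq F_z(I)-\sum_{j=1}^mF_z(Ij)&=\sum_U\phi_z(UI)\preccurlyeq G(z)\phi_z(I),\\
0\leq F_z(I)-\sum_{j=1}^mF_z(jI)&=\sum_V\phi_z(IV)\preccurlyeq G(z)\phi_z(I).
\end{aligned}
\end{equation}
By \eqref{F} and a diagonal argument, there is a sequence $z_k\uparrow\rho$ such that $f(I)=\lim_kF_{z_k}(I)/G(z_k)^2$ exists for every $I$. Since $G(z_k)\to\infty$, \eqref{F} and \eqref{defect} give
$$f(I)\approx\phi_\rho(I),\qquad f(I)=\sum_{j=1}^mf(Ij),\qquad f(I)=\sum_{j=1}^mf(jI).$$
In particular $f(\emptyset)>0$, and $f$ vanishes on inadmissible words. By the second relation and Kolmogorov's extension theorem, $\mu([I])=f(I)/f(\emptyset)$ defines a probability measure on $\Sigma_A$. The third relation says that $\mu$ is invariant, and the first is \eqref{G}.
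\end{proof}

\begin{lemma}\label{L3}
Every $\sigma$-invariant probability measure $\mu$ satisfying \eqref{G} is ergodic.
\end{lemma}

\begin{proof}
An inequality between two finite Borel measures on $\Sigma_A$ that holds on cylinders holds on all Borel sets. Indeed, it passes to open sets, which are countable disjoint unions of cylinders, and then to Borel sets by outer regularity.

By \eqref{G} and (iv) there is $c>0$ with $\sum_{K\in\cK}\mu([IKJ])\geq c\,\mu([I])\mu([J])$ for all $I,J$. Thus
$$\sum_{K\in\cK}\mu\big([IK]\cap\sigma^{-|IK|}B\big)\geq c\,\mu([I])\mu(B)$$
for every cylinder $B$, and hence for every Borel set $B$. If $\sigma^{-1}B=B$, each term on the left is at most $\mu([I]\cap B)$. So
$$\#\cK\cdot\mu(D\cap B)\geq c\,\mu(D)\mu(B)$$
for every cylinder $D$, and hence for every Borel set $D$. Taking $D=\Sigma_A\setminus B$ shows that $\mu(B)$ is $0$ or $1$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T1}]
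By (i), the conditions \eqref{gibbs} and \eqref{G} are equivalent. Lemmas \ref{L2} and \ref{L3} give existence and ergodicity. If two invariant probability measures satisfy \eqref{G}, so does their average, which is then ergodic by Lemma \ref{L3}. Ergodic measures are extreme points of the set of invariant probability measures \cite[Theorem 6.10]{W}, so the two coincide.
\end{proof}

We use Kingman's theorem \cite{Ki}, \cite[Theorem 10.1]{W} in the following form. \emph{Let $T$ be an ergodic measure-preserving map of a probability space. If measurable functions $X_n$ satisfy $X_{n+\ell}\leq X_n+X_\ell\circ T^n$ and $|X_n|\leq Ln$ almost everywhere, with $L$ constant, then $X_n/n$ converges almost everywhere to a constant.}

\begin{proof}[\bf Proof of Theorem \ref{T2}]
Fix $q$ and let $X_n(x)=\log w(x|n)$. Cylinders of weight zero are $\mu_q$-null, so by \eqref{sub} and (ii) Kingman's theorem applies. Thus $X_n/n\to\lambda$ $\mu_q$-almost everywhere, for some $\lambda\in\mathbb R$.

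Fix $t\neq0$. For large $n$, \eqref{fekete} at the exponent $q+t/n$ and \eqref{G} at the exponent $q$ give
$$e^{nP(q+t/n)}\leq\kappa^{|q|+1}\sum_{|I|=n}w(I)^qw(I)^{t/n}\leq Ce^{nP(q)}\int e^{tX_n/n}\,d\mu_q,$$
where $C$ depends on neither $t$ nor $n$. The integral tends to $e^{t\lambda}$ by bounded convergence. Taking logarithms and letting $n\to\infty$, we find that the one-sided derivatives of the convex function $P$ satisfy
$$tP'(q+)\leq t\lambda+\log C\quad(t>0),\qquad tP'(q-)\leq t\lambda+\log C\quad(t<0).$$
Letting $t\to\pm\infty$ yields $P'(q+)\leq\lambda\leq P'(q-)$. By convexity $P'(q-)\leq P'(q+)$, so $P'(q)=\lambda$. Finally, $\mu_q(E(\lambda))=1$ by (i).
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T3}]
Let $\delta=(P(q)-\alpha q)/\log m$ and $\varepsilon>0$. Let $E_k$ be the set of $x\in E(\alpha)$ such that
$$m^{-n(\delta+\varepsilon)}\leq\mu_q([x|n])\leq m^{-n(\delta-\varepsilon)}\qquad\text{for all }n\geq k.$$
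By \eqref{gibbs}, $E(\alpha)=\bigcup_kE_k$. For $n\geq k$, at most $m^{n(\delta+\varepsilon)}$ cylinders of length $n$ meet $E_k$, and each has diameter at most $m^{-n}$. Hence $\dim_HE_k\leq\delta+\varepsilon$ for every $k$.

By Theorem \ref{T2}, $\mu_q(E_k)>0$ for some $k$. A set of diameter at most $m^{-n-1}$, with $n\geq k$, that meets $E_k$ lies in a cylinder of measure at most $m^{-n(\delta-\varepsilon)}$. The mass distribution principle, applied to the restriction of $\mu_q$ to $E_k$, gives $\dim_HE_k\geq\delta-\varepsilon$. Now let $\varepsilon\to0$.
\end{proof}

\section{\bf Nonnegative matrices}

Now let $M$ be non-negative and satisfy (H1) and (H2). We define $w$ as before, so that $w(I)=\|M_I\|$ for non-empty admissible $I$. The inequalities \eqref{sub} and \eqref{sandwich} remain valid.

\begin{lemma}\label{L4}
The assertions of Lemma \ref{L1} hold, with $q$ restricted to $(0,\infty)$.
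\end{lemma}

\begin{proof}
Assertion (i) is trivial, and (iii) follows from \eqref{sub}.

Let $\cK$ consist of all words of length at most $r$, including the empty word. Assertion (iv) is clear if $I$ or $J$ is empty or inadmissible. Otherwise, let $i$ be the last symbol of $I$ and $j$ the first symbol of $J$. Let $b>0$ be the smallest entry of all the matrices in (H2). The norm is additive on non-negative matrices, so \eqref{sandwich} gives
$$\sum_{K\in\cK}w(IKJ)\geq\|M_IH_{ij}M_J\|\geq b\,w(I)w(J).$$
Some term on the left is therefore at least $b\,w(I)w(J)/\#\cK$. Raising it to the power $q$ gives (iv).

By (H2), some non-empty word has positive weight. By (iv) there are arbitrarily long such words, and by \eqref{sub} their prefixes have positive weight. If $M_I\neq0$ and $|I|=n$, then $a^n\leq\|M_I\|\leq(\max_i\|M_i\|)^n$, where $a$ is the smallest positive entry of $M_1,\dots,M_m$. This proves (ii).
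\end{proof}

\begin{thm}\label{T4}
Assume {\rm(H1)} and {\rm(H2)}. For each $q>0$ there is exactly one $\sigma$-invariant probability measure $\mu_q$ on $\Sigma_A$ satisfying \eqref{gibbs}, and it is ergodic.
\end{thm}

\begin{thm}\label{T5}
Assume {\rm(H1)} and {\rm(H2)}. Then $P$ is differentiable at every $q>0$, and $\mu_q\big(E(P'(q))\big)=1$.
\end{thm}

\begin{thm}\label{T6}
Assume {\rm(H1)} and {\rm(H2)}. If $q>0$ and $\alpha=P'(q)$, then $\dim_HE(\alpha)=(P(q)-\alpha q)/\log m$.
\end{thm}

\begin{proof}[\bf Proof of Theorems \ref{T4}--\ref{T6}]
After Lemma \ref{L1}, Section 2 used only that lemma and \eqref{sub}. The only exponents involved were $q$ and $q+t/n$ with $n$ large, and the latter is positive when $q$ is. By Lemma \ref{L4}, the proofs apply unchanged.
\end{proof}

\section{\bf Examples and remarks}

In the simplest case the limit in Lemma \ref{L2} can be computed.

\begin{example}
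Take the full shift, $q=1$, and $M_1,\dots,M_m$ with $H=M_1+\dots+M_m$ irreducible. For non-empty $I$,
$$F_z(I)=z^{|I|}\,\one^t(\mathrm{Id}-zH)^{-1}M_I(\mathrm{Id}-zH)^{-1}\one .$$
Here $1/\rho$ is the Perron eigenvalue of $H$. Let $u$ and $v$ be the right and left Perron vectors, with $v^tu=1$. Then $(1-z/\rho)(\mathrm{Id}-zH)^{-1}\to uv^t$ as $z\uparrow\rho$, and we recover the known formula $\mu_1([I])=\rho^{|I|}v^tM_Iu$ (see \cite{Pi}). For general $q$, the series $G$ takes the place of the resolvent.
\end{example}

The next example, from \cite[Example 3.5]{FL}, shows where irreducibility enters the proof of differentiability.

\begin{example}
On the full shift on two symbols, let $M_1=\operatorname{diag}(2,1)$ and $M_2=\operatorname{diag}(2,3)$. Condition (H2) fails, and for $q>0$
$$P(q)=\max\{(q+1)\log2,\ \log(1+3^q)\}.$$
At $q=1$, the average of the Bernoulli measures with weights $(\frac12,\frac12)$ and $(\frac14,\frac34)$ satisfies \eqref{gibbs}, but it is not ergodic. The sequence $X_n/n$ still converges almost everywhere. Its limit takes the two values $\log2=P'(1-)$ and $\frac34\log3=P'(1+)$. Thus it is Lemma \ref{L3} that rules out a corner in Theorems \ref{T2} and \ref{T5}.
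\end{example}

The estimates that precede the construction of $\mu_q$ in earlier proofs now follow from it. For instance, summing \eqref{G} over $|I|=n$ gives $s_n(q)\approx e^{nP(q)}$. For positive matrices, \eqref{almost} and \eqref{G} also give the quasi-Bernoulli property $\mu_q([IJ])\approx\mu_q([I])\mu_q([J])$ for admissible $IJ$, which is \cite[Corollary 2.6]{FL}.

Finally, Lemmas \ref{L2} and \ref{L3} need only (iii), (iv) and the finiteness of $P(q)$. They therefore also give the existence, uniqueness and ergodicity of the invariant Gibbs measure for the quasi-multiplicative potentials of \cite{KR} on a finite alphabet, and for the irreducible real or complex matrix families of \cite{FK} with $q>0$.

\end{document}
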